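\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand*{\eps}{\varepsilon}
\newcommand*{\EE}{\mathbb{E}}
\newcommand*{\UG}{\mathrm{UG}}
\newcommand*{\CUG}{\mathrm{CUG}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A random ordering approach to Count Unique Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coulson, Davies, Kolla, Patel and Regts gave two algorithms for Count Unique Games on regular graphs, one by polynomial interpolation and one by the cluster expansion. We derive both of their main theorems from a single elementary inequality, proved by ordering the vertices at random. The inequality shows that, throughout the range of either theorem, no instance has enough highly satisfying colorings to be a ``yes'' instance, so it is always correct to answer ``no''. It also determines, for large degree and alphabet, the point at which the problem stops being as hard as Unique Games.
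\end{abstract}

\section{Introduction}

The Unique Games problem of Khot~\cite{Khot} asks us to tell nearly satisfiable systems of permutation constraints from highly unsatisfiable ones. Coulson, Davies, Kolla, Patel and Regts~\cite{CDKPR} introduced a variant in which the nearly satisfiable systems are promised to have many good solutions, and solved it in two parameter ranges by approximating a partition function. We give a short, self-contained proof of both results. First we recall the problem.

\begin{definition}
A \emph{Unique Games instance} with alphabet $[k]=\{1,\dots,k\}$ is a simple graph\footnote{This is the setting of~\cite{CDKPR}, where the constraint graph is formally an oriented graph, and where the proof of Theorem~\ref{thm:large} uses that $s$ vertices span at most $\binom s2$ edges.} $G=(V,E)$ together with permutations $\pi_{uv}=\pi_{vu}^{-1}$ of $[k]$ for each edge $uv$. A coloring $x\in[k]^V$ \emph{satisfies} the edge $uv$ if $x_v=\pi_{uv}(x_u)$, and \emph{violates} it otherwise. The \emph{value} of $x$ is the fraction of edges that it satisfies. We write $n=|V|$, and $N_\eps(G)$ for the number of colorings of value at least $1-\eps$.
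\end{definition}

\begin{definition}
In \emph{Count Unique Games}, $\CUG(f,k,\eps,\delta)$, the input is an instance $G$ with alphabet $[k]$ that is promised to fall under one of two cases, and the task is to say which:
\begin{description}
\item[yes:] $N_\eps(G)\ge (fk)^n$;
\item[no:] all colorings of $G$ have value at most $\delta$.
\end{description}
Taking $f=1/k$ gives the ordinary Unique Games problem, $\UG(k,\eps,\delta)$.
\end{definition}

Throughout, $\eps,\delta>0$ satisfy $1-\eps>\delta$, and logarithms are natural. Our results are the following.

\begin{theorem}\label{thm:fixed}
Suppose that $\Delta\ge1/\delta$, $k\ge3$ and $f\ge k^{\eps+\delta-1/2}$. Then $\CUG(f,k,\eps,\delta)$ on $\Delta$-regular graphs is solved by a deterministic algorithm in constant time.
\end{theorem}

\begin{theorem}\label{thm:large}
Suppose that $\Delta\ge1/\delta$, $\log k\ge\Delta^{3/2}\log\Delta$ and $f\ge k^{2\eps+2\delta-1}$. Then $\CUG(f,k,\eps,\delta)$ on $\Delta$-regular graphs is solved by a deterministic algorithm in constant time.
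\end{theorem}

These imply Theorems~1 and~2 of~\cite{CDKPR}. The hypotheses on $k$ and $f$ are the same there, while $\Delta$ must exceed unspecified thresholds $\Delta_0(\eps,\delta,k)$ and $\Delta_0(\eps,\delta)$, and the running times are
\[
n\exp\big(e^{O(\log^2k)}\log^2\Delta\big)\qquad\text{and}\qquad kn^{O(1)}e^{O(\Delta)}
\]
respectively.

The running time is constant because the algorithm always answers ``no'': we prove that \emph{under the hypotheses of either theorem, the ``yes'' case is empty}. The idea is to reveal a coloring in random order and to predict the color of each vertex from the first of its neighbors to be revealed. If the coloring has value at least $1-\eps$, then on average only about $\eps n$ vertices are not correctly predicted. So there is room for only about $2^nk^{\eps n}$ such colorings, which is fewer than either promise demands.

\subsection{Paper organization}

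After discussing earlier work, we state our bound on $N_\eps(G)$ in Section~\ref{sec:solve} and deduce Theorems~\ref{thm:fixed} and~\ref{thm:large} from it. The bound is proved in Section~\ref{sec:order}. These two sections form the whole proof, and use no outside result except Jensen's inequality. Section~\ref{sec:conc} shows that the bound is nearly sharp and locates the threshold for $f$. Appendix~\ref{app:zeros}, which is independent of the rest, gives a short proof of the zero-free region of~\cite{CDKPR}.

\subsection{Related work}

The proofs in~\cite{CDKPR} separate the two cases of the promise by estimating the partition function
\[
Z(G;w)=\sum_{x\in[k]^V}w^{\#\{\text{edges satisfied by }x\}},
\]
which is that of the Potts model when every $\pi_{uv}$ is the identity. The first theorem is obtained from a zero-free region, Barvinok's interpolation method~\cite{Barvinok} and the algorithm of Patel and Regts~\cite{PR}.\footnote{The calculation in the arXiv version of~\cite{CDKPR} uses $\log w^*=(1-o(1))(\log k)/\Delta$ for $w^*=1+(\log k-1)/\Delta$. For fixed $k$ one has $\log w^*\sim(\log k-1)/\Delta$, so as written it needs $k$ to be large in terms of $\eps+\delta$. Our proof covers every $k\ge3$.} The second is obtained from the random cluster representation and a convergent cluster expansion. For the Potts model, Carlson et al.~\cite{CDFKPY} later extended that expansion to much smaller $k$. We know of no other proof of the two theorems, and of no earlier observation that their ``yes'' cases are empty. The algorithms of~\cite{CDKPR} for approximating $Z(G;w)$ are of separate interest, and our observation does not affect them.

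The technique we use is not new. Encoding a solution along a random ordering and then applying convexity is the method of the Satisfiability Coding Lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ}. Our predictions follow the edges of a random forest, so the argument can also be read as an instance of the tree-reweighted bound of Wainwright, Jaakkola and Willsky~\cite{WJW}. For the ferromagnetic Potts model, Bordewich, Greenhill and Patel~\cite[Section~3]{BGP} bounded the partition function by splitting the graph into forests, and Sah, Sawhney, Stoner and Zhao~\cite{SSSZ} proved that cliques are extremal among regular graphs. Colorings of expanders with few non-monochromatic edges are counted in~\cite{CDFKPY}.

A proof of the Unique Games Conjecture has recently been announced~\cite{OpenAI}. Nothing below depends on it.

\section{Solving Count Unique Games with a counting bound}\label{sec:solve}

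Both main theorems follow from one estimate.

\begin{theorem}\label{thm:count}
Every $n$-vertex, $\Delta$-regular Unique Games instance $G$ with alphabet $[k]$ satisfies
\[
N_\eps(G)\le\Big(2-\frac1k\Big)^{n}\,k^{\frac{1+\eps\Delta}{\Delta+1}n}.
\]
\end{theorem}

\begin{corollary}\label{cor:no}
If $k\ge2$, $\Delta\ge1/\delta$ and $f\ge(2-1/k)\,k^{\eps+\delta-1}$, then the algorithm that always answers ``no'' solves $\CUG(f,k,\eps,\delta)$ on $\Delta$-regular graphs.
\end{corollary}

\begin{proof}
We have $\frac{1+\eps\Delta}{\Delta+1}<\eps+\frac1\Delta\le\eps+\delta$. So Theorem~\ref{thm:count} gives
\[
N_\eps(G)<\big((2-1/k)\,k^{\eps+\delta}\big)^n\le(fk)^n
\]
for every $\Delta$-regular $G$. An instance that obeys the promise is therefore a ``no'' instance.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
We have $\sqrt k\ge2-1/k$, since $\sqrt3>5/3$ and $\sqrt k\ge2$ for $k\ge4$. As $f\ge\sqrt k\cdot k^{\eps+\delta-1}$, Corollary~\ref{cor:no} applies.
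\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Since $\Delta\ge1/\delta>1$ we have $\Delta\ge2$, and so $k\ge\Delta^{\Delta^{3/2}}\ge2^\Delta\ge2^{1/\delta}$. Then $f\ge k^\delta\cdot k^{\eps+\delta-1}\ge2k^{\eps+\delta-1}$, and Corollary~\ref{cor:no} applies.
\end{proof}

\section{Random ordering}\label{sec:order}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Given a linear order $\sigma$ on $V$, let $p(v)$ be the earliest of the $\Delta+1$ vertices consisting of $v$ and its neighbors. Given also a coloring $x$, call $v$ \emph{predicted} if $p(v)\ne v$ and $x$ satisfies the edge between $p(v)$ and $v$. Let $b(x,\sigma)$ be the number of vertices that are not predicted.

First fix $\sigma$. We claim that
\begin{equation}\label{eq:sum}
\sum_{x\in[k]^V}k^{-b(x,\sigma)}\le\Big(2-\frac1k\Big)^n.
\end{equation}
The summand is a product with one factor for each vertex $v$, equal to $1$ if $v$ is predicted and to $1/k$ if not. This factor depends only on the colors of $v$ and of earlier vertices. Sum over the colors one vertex at a time, from last to first. When we reach $v$, the only remaining factor that involves $x_v$ is its own. If $p(v)=v$, this factor sums to $k\cdot\frac1k=1$. Otherwise, whatever the color of $p(v)$, exactly one choice of $x_v$ makes $v$ predicted, and the factor sums to $1+\frac{k-1}k=2-\frac1k$. This proves~\eqref{eq:sum}.

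Now fix a coloring $x$ of value at least $1-\eps$, and choose $\sigma$ uniformly at random. Let $t_v$ be the number of violated edges at $v$, so that $\sum_vt_v\le2\eps|E|=\eps\Delta n$. The vertex $p(v)$ is uniform among its $\Delta+1$ possibilities, and exactly $1+t_v$ of these leave $v$ unpredicted. Hence
\[
\EE\,b(x,\sigma)=\sum_{v\in V}\frac{1+t_v}{\Delta+1}\le\frac{1+\eps\Delta}{\Delta+1}\,n=:B,
\]
and $\EE\,k^{-b(x,\sigma)}\ge k^{-B}$ by Jensen's inequality. Taking expectations in~\eqref{eq:sum}, and keeping only the colorings of value at least $1-\eps$, we get $N_\eps(G)\,k^{-B}\le(2-1/k)^n$.
\end{proof}

\section{Conclusions}\label{sec:conc}

\subsection{Sharpness of Theorem~\ref{thm:count}}

The exponent of $k$ in Theorem~\ref{thm:count} cannot be lowered. Let $G$ consist of $m$ disjoint copies of $K_{\Delta+1}$ with identity constraints, where $\eps m$ is an integer. Color a fixed set of $\eps m$ cliques arbitrarily, and make each remaining clique monochromatic. This gives
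\[
N_\eps(G)\ge k^{\eps m(\Delta+1)+(1-\eps)m}=k^{\frac{1+\eps\Delta}{\Delta+1}n}.
\]

\subsection{The threshold for \texorpdfstring{$f$}{f}}

The authors of~\cite{CDKPR} ask how large $f$ can be while CUG remains as hard as UG. By recoloring a small set of vertices, they show that $f=k^{\eps/3-1}$ is small enough. Recoloring whole components does better.

\begin{proposition}\label{prop:hard}
For every rational $\gamma\in(0,\eps)$ there is a polynomial-time reduction from $\UG(k,\eps-\gamma,\delta)$ to $\CUG(k^{\gamma-1},k,\eps,\delta)$ that takes $\Delta$-regular instances to $\Delta$-regular instances.
\end{proposition}

\begin{proof}
Write $\gamma=r/s$ with $r,s$ positive integers, and map $G$ to the disjoint union of $s$ copies of $G$. If all colorings of $G$ have value at most $\delta$, the same holds for the union. If $G$ has a coloring of value at least $1-\eps+\gamma$, use it on $s-r$ copies and color the other $r$ copies arbitrarily. This gives $k^{rn}=(k^\gamma)^{sn}$ colorings, each of value at least $(1-\gamma)(1-\eps+\gamma)\ge1-\eps$.
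\end{proof}

On the other hand, let $\gamma>\eps$. As soon as $\Delta$ and $\log_2k$ are both at least $2/(\gamma-\eps)$, Theorem~\ref{thm:count} gives $N_\eps(G)<(2k^{\eps+1/\Delta})^n\le k^{\gamma n}$. So for regular graphs of large degree and large alphabets, the threshold is $f=k^{\eps-1}$, up to an arbitrarily small change in the exponent. Below it, CUG is at least as hard as a Unique Games problem. Above it, there are no ``yes'' instances.

\appendix
\section{A short proof of the zero-free region}\label{app:zeros}

The main technical result of~\cite{CDKPR} is a zero-free region for $Z(G;w)$. We did not need it above, but it also has a short proof.

\begin{theorem}\label{thm:zeros}
Let $k\ge3$ and $\Delta\ge1$, and put $w^*=1+(\log k-1)/\Delta$ and $\eta=1/(16\Delta\log k)$. If $G$ has alphabet $[k]$ and maximum degree at most $\Delta$, then $Z(G;w)\ne0$ for every complex $w$ within distance $\eta$ of $[1,w^*]$.
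\end{theorem}

The width is written as $\omega(1/(\Delta\log k))$ in~\cite{CDKPR}. The constants in the proof there give a width of at most $1/(500\Delta\log k)$, so Theorem~\ref{thm:zeros} contains that region.

Induction over partially colored graphs is a standard route to such results~\cite{Barvinok,BDPR,LSS,BBR}. From~\cite{CDKPR} we take the idea that an uncolored neighbor has about half the influence of a colored one. We track the marginals at a single vertex, which avoids the optimization problems solved there.

\begin{proof}
Write $w=1+u+z$ with $0\le u\le(\log k-1)/\Delta$ and $|z|\le\eta$. Put $\tau=1/(4\log k)$, so that $\Delta\eta=\tau/4<1/16$.

A \emph{pinned instance} $H$ is an instance together with a multiset of \emph{pins} $(v,a)\in V\times[k]$, such that at each vertex the degree plus the number of pins is at most $\Delta$. A coloring $x$ gets a factor $w$ for each satisfied edge and for each pin $(v,a)$ with $x_v=a$. Let $Z(H)$ be the total weight of all colorings, and $Z_{v,a}(H)$ the total weight of those with $x_v=a$. We show by induction on the number of vertices that $Z(H)\ne0$, and that each ratio $P=Z_{v,a}(H)/Z(H)$ satisfies
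\begin{equation}\label{eq:inv}
\re P\ge0,\qquad|P|\le\tfrac12,\qquad|\im P|\le\tau.
\end{equation}

With no vertices, $Z(H)=1$. Otherwise let $v$ be any vertex, and let $d$ be its degree. Setting $x_v=a$ turns each edge $vy$ into a pin $(y,\pi_{vy}(a))$. Add these $d$ pins to $H-v$ one at a time. Each neighbor $y$ has lost an edge, so at every stage we have a pinned instance $H'$ to which the induction hypothesis applies. Adding a pin $(y,c)$ multiplies $Z(H')$ by $1+(w-1)Z_{y,c}(H')/Z(H')$. Therefore
\[
Y_a:=\frac{Z_{v,a}(H)}{Z(H-v)}=w^h\prod_{i=1}^d\big(1+(u+z)P_i\big),
\]
where $h\le\Delta-d$ is the number of pins $(v,a)$, and each $P_i$ satisfies~\eqref{eq:inv}.

There are at most $\Delta$ factors, each with real part at least $1-\eta$. A factor $w$ has modulus at most $e^{u+\eta}$, and imaginary part at most $\eta$ in absolute value. For each of the other $d$ factors, the corresponding bounds are $e^{u/2+\eta}$ and $u\tau+\eta$. We have $(1-\eta)^\Delta\ge\frac{15}{16}$, $e^{\Delta\eta}\le\frac{16}{15}$ and $e^{\Delta u}\le k/e$, and also $|\arg\zeta|\le|\im\zeta|/\re\zeta$ whenever $\re\zeta>0$. It follows that
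\[
\frac{15}{16}\le|Y_a|\le\frac{16k}{15e}\,e^{-du/2}
\qquad\text{and}\qquad
|\arg Y_a|\le\varphi:=\frac{16}{15}\,\tau\Big(du+\frac14\Big).
\]

Since $du\le\log k-1$, we have $\varphi\le4/15$ and so $\cos\varphi\ge0.96$. Thus $S=\sum_aY_a$ satisfies $\re S\ge0.9k$ and $|\arg S|\le\varphi$. In particular $Z(H)=S\cdot Z(H-v)\ne0$. The ratio $P=Y_a/S$ has $|\arg P|\le2\varphi<\pi/2$ and $|P|\le0.44\,e^{-du/2}$, which gives the first two conditions in~\eqref{eq:inv}. For the third, use $te^{-t/2}\le2/e$ to get
\[
|\im P|\le2\varphi|P|\le0.94\,\tau\Big(du+\frac14\Big)e^{-du/2}\le0.94\,\tau\Big(\frac2e+\frac14\Big)<\tau.
\]
This completes the induction. The theorem is the case in which there are no pins.
\end{proof}

\end{document}
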